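\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{titlesec,hyperref}
\titleformat{\section}[block]{\Large\bfseries}{\thesection.}{3pt}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{3pt}{}[.]
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\KK{\mathcal{K}}
\def\bV{\mathbf{V}}
\def\bY{\mathbf{Y}}
\def\bU{\mathbf{U}}
\def\bX{\mathbf{X}}
\def\Law{\textnormal{Law}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{Short proofs for the thermostated Kac model with rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two main theorems of Cortez and Tossounian on Kac's model with a Maxwellian thermostat and velocity rescaling. The equilibrium is constructed as a Gaussian with a random variance, whose moments determine its tails and its regularity. Propagation of chaos, uniformly in time, follows by iterating a martingale estimate on a unit time interval. The argument also improves the rate in squared $2$-Wasserstein distance to the one known for independent samples. In particular, $N^{-1/3}$ becomes $N^{-1/2}$.
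\end{abstract}

\section{Introduction}

\subsection{Kac's model with a thermostat}
Kac's model \cite{kac} describes $N\geq2$ particles with real velocities. At rate $\lambda N$, a uniformly chosen pair of velocities is rotated:
\[
(v,v_*)\mapsto(v',v_*')=(v\cos\theta-v_*\sin\theta,\ v\sin\theta+v_*\cos\theta).
\]
Here and below, $\theta$ is uniform on $[0,2\pi)$ and independent of the other variables. Bonetto, Loss and Vaidyanathan \cite{blv} coupled this system to a heat bath. In the version relevant here, each velocity is replaced at rate $\mu$ by a fresh sample $w$ of $\gamma=\gamma_T$, where
\[
\gamma_s(v)=(2\pi s)^{-1/2}e^{-v^2/(2s)}.
\]

\subsection{Rescaling and the kinetic equation}
To hold the mean energy at a prescribed level $E$, Cortez and Tossounian \cite{ct} multiply all the velocities, after each replacement, by
\[
\beta_N(w)=\Big(1+\frac{w^2-E}{NE}\Big)^{-1/2}.
\]
Let $\bV_t$ be the resulting process and $f_t^N$ its law. On $\RR^N$ we use the scalar product $\langle\mathbf x,\mathbf y\rangle_N=\frac1N\sum_ix_iy_i$, its norm $|\cdot|_N$, and the corresponding Wasserstein distance $W_2$. We write $\bar{\mathbf x}=\frac1N\sum_i\delta_{x_i}$. As in \cite{ct}, the system is started with $\EE|\bV_0|_N^2=E$.

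Fix $\lambda\geq0$ and $\mu,E,T>0$, and set
\[
A=\mu\frac{E-T}{2E},\qquad D=2\lambda+\mu,\qquad \kappa=\frac{\mu T}{2E},
\qquad\text{so that}\quad \mu-2A=2\kappa.
\]
For a probability measure $f$ on $\RR$, let $B[f]$ be the law of $X\cos\theta+X_*\sin\theta$, where $X,X_*$ are independent with law $f$. The kinetic equation of the model is
\begin{equation}\label{eq:pde}
\partial_tf_t=D(\Gamma[f_t]-f_t)-A\,\partial_v(vf_t),
\qquad \Gamma[f]:=\frac{2\lambda B[f]+\mu\gamma}{D}.
\end{equation}
Let $\sigma_tf$ be the image of $f$ under $v\mapsto e^{At}v$. Following \cite{ct}, a family of probability measures $(f_t)_{t\geq0}$ is a \emph{weak solution} if $g_t=\sigma_{-t}f_t$ satisfies
\begin{equation}\label{eq:weak}
g_t=f_0+\int_0^t\big(2\lambda B[g_s]+\mu\,\sigma_{-s}\gamma-Dg_s\big)\,ds.
\end{equation}
Since $B$ commutes with dilations, time shifts of weak solutions are weak solutions, and \eqref{eq:weak} is equivalent to
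\begin{equation}\label{eq:duhamel}
f_t=e^{-Dt}\sigma_tf_0+\int_0^tDe^{-Ds}\,\sigma_s\Gamma[f_{t-s}]\,ds.
\end{equation}

\subsection{Main results}
Write $m_r(f)=\int|v|^rf(dv)$ and $c_r=\EE|\cos\theta|^r$. The energy of $f$ is $m_2(f)$. For $r>2$, the moment condition of \cite{ct} is $rA<2\lambda(1-2c_r)+\mu$, that is,
\begin{equation}\label{eq:r}
4\lambda c_r<D-rA.
\end{equation}
The first result is \cite[Theorem 1]{ct}.

\begin{thm}[equilibrium]\label{thm:eq}
Equation \eqref{eq:pde} has exactly one stationary weak solution $f_\infty$ of finite energy. Its energy is $E$, and every weak solution with $m_2(f_0)<\infty$ satisfies
\[
W_2(f_t,f_\infty)\leq e^{-\kappa t}\,W_2(f_0,f_\infty).
\]
In particular $f_t\to f_\infty$ weakly. The measure $f_\infty$ has a density, for which the following hold.
\begin{enumerate}
\item It is even, and decreasing on $(0,\infty)$.
\item For $r>2$, the moment $m_r(f_\infty)$ is finite if and only if \eqref{eq:r} holds.
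\item It is $C^\infty$ on $\RR\setminus\{0\}$, where $A\,\partial_v(vf_\infty)=2\lambda(B[f_\infty]-f_\infty)+\mu(\gamma-f_\infty)$ pointwise.
\item For real $p\geq0$, the integral $\int|\hat f_\infty(\xi)||\xi|^p\,d\xi$ is finite if and only if
\begin{equation}\label{eq:p}
\frac TE<1+\frac{2}{p+1}\,\frac{2\lambda+\mu}{\mu},
\qquad\text{equivalently}\qquad D+(p+1)A>0.
\end{equation}
For integer $p$, this is also equivalent to $f_\infty\in C^p(\RR)$. If \eqref{eq:p} fails for $p=0$, then $f_\infty(v)\to\infty$ as $v\to0$. If $E\geq T$, then $f_\infty$ is analytic.
\end{enumerate}
\end{thm}

The second result contains \cite[Theorem 2]{ct}.

\begin{thm}[propagation of chaos]\label{thm:poc}
Let $r>2$ satisfy \eqref{eq:r}, and let $(f_t)$ be a weak solution with $m_r(f_0)<\infty$. Then, for all $t\geq0$ and $N\geq2$,
\[
\EE W_2^2(\bar\bV_t,f_t)\leq2e^{-\frac{\mu T}{E}t}\,W_2^2(f_0^N,f_0^{\otimes N})+C\rho_N,
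\qquad
\rho_N=\begin{cases}N^{-1/2},&r>4,\\ N^{-1/2}\log N,&r=4,\\ N^{-(r-2)/r},&r<4,\end{cases}
\]
where $C$ depends only on $\lambda,\mu,E,T,r$ and $m_r(f_0)$.
\end{thm}

In \cite{ct} the prefactor is $4$, and the three rates are $N^{-1/3}$, $N^{-1/3}(\log N)^{2/3}$ and $N^{-(r-2)/(2r-2)}$. The rate $N^{-1/2}$ cannot be improved: it is attained at $t=0$ by independent velocities $\pm\sqrt E$ with fair signs.

We have made explicit two hypotheses on which the proofs in \cite{ct} also rely: $\mu>0$, and finite energy in the uniqueness assertion. Theorem \ref{thm:eq} is false if either is dropped, whereas the bound of \cite[Theorem 2]{ct} remains true for $\mu=0$. These facts are proved in the Appendix, which the rest of the paper does not use.

\subsection{Plan of the paper}
Section \ref{sec:pde} proves Theorem \ref{thm:eq}. The proof in \cite{ct} constructs a nonlinear jump process, excludes an atom at the origin, and then studies an integro-differential equation for $\hat f_\infty$ through monotonicity, comparison and derivative estimates. We instead construct $f_\infty$ as a mixture $\EE\gamma_S$, from which its density, monotonicity and smoothness can be read off. For $\lambda=0$ this representation is observed in \cite{ct}. The closest general construction is that of Bassetti and Ladelli \cite{bl}, following \cite{bcg}. They obtain self-similar profiles of Kac-type equations as scale mixtures governed by a distributional fixed point, and determine which of their positive moments are finite. Gaussian mixtures also appear as steady states in \cite{celmm}. The contraction of $B$ in $W_2$ goes back to Tanaka \cite{tanaka}, and the absorption step in Lemma \ref{lem:S} adapts a Fourier estimate of \cite{ct}.

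Section \ref{sec:ps} proves Theorem \ref{thm:poc}. The proof in \cite{ct} uses the method of \cite{cf}: it couples the particles to $N$ dependent nonlinear processes through optimal transport maps, decouples these processes in blocks, and applies \cite{fg} to each block. We need none of these steps. We estimate the empirical measure directly for one unit of time, and then restart from an independent sample. Several ingredients have precedents. Norris \cite{norris} uses a martingale decomposition in a weighted Wasserstein norm for hard spheres, and Hauray \cite{hauray} measures distances between energies. A global thermostat is compared with a deterministic one in \cite{cmw}. The two bounds that we combine in \eqref{eq:M} are the usual ones for independent samples \cite{fg}. Finally, it is a known principle that contraction makes a local error bound uniform in time; see \cite{ss}.

Throughout, $C$ and $c$ are positive constants independent of $N$ and $t$. They depend on $f_0$ only through an upper bound for $m_r(f_0)$.

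\section{The nonlinear equation}\label{sec:pde}

\subsection{Moments and contraction}
Writing $(X,X_*)$ in polar coordinates shows that
\begin{equation}\label{eq:polar}
B[f]=\Law\big((X^2+X_*^2)^{1/2}\cos\theta\big).
\end{equation}
In particular $m_2(B[f])=m_2(f)$. For $q=r/2>1$ and $a,b\geq0$ we have
$0\leq(a+b)^q-a^q-b^q\leq C(a^{q-1}b+ab^{q-1})$.
Take $a=X^2$, $b=X_*^2$ and use $m_{r-2}\leq m_r^{1-2/r}$. Whenever $m_r(f)<\infty$, this gives
\begin{equation}\label{eq:gain}
\mu\,m_r(\gamma)\ \leq\ D\,m_r(\Gamma[f])-4\lambda c_r\,m_r(f)\ \leq\ C\big(1+m_2(f)\,m_r(f)^{1-2/r}\big).
\end{equation}

\begin{lem}[moments]\label{lem:mom}
Every weak solution satisfies $m_2(f_t)\leq\max\{E,m_2(f_0)\}$. If $r>2$ satisfies \eqref{eq:r} and $m_r(f_0)<\infty$, then $\sup_tm_r(f_t)\leq C$.
\end{lem}

\begin{proof}
Let $r\geq2$ with $m_r(f_0)<\infty$. The truncated power $\phi(v)=\min\{|v|^r,L\}$ satisfies
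\begin{equation}\label{eq:trunc}
\phi(v\cos\theta+v_*\sin\theta)\leq2^r\big(\phi(v)+\phi(v_*)\big).
\end{equation}
Test \eqref{eq:weak} against $\phi$, apply Gr\"onwall's lemma and let $L\to\infty$. This shows that $m_r(f_t)$ is locally bounded. We may therefore test against $|v|^r$, and find that $m_r(f_t)$ is locally absolutely continuous with
\begin{equation}\label{eq:ode}
\tfrac{d}{dt}m_r(f_t)=D\,m_r(\Gamma[f_t])-(D-rA)\,m_r(f_t).
\end{equation}
For $r=2$ the right side equals $2\kappa(E-m_2(f_t))$, which gives the first claim. For $r>2$, by \eqref{eq:r} and \eqref{eq:gain}, it is at most $-c\,m_r(f_t)+C(1+m_r(f_t)^{1-2/r})$. This is negative when $m_r(f_t)$ is large, which gives the second.
\end{proof}

\begin{lem}[contraction]\label{lem:contr}
Two weak solutions of finite initial energy satisfy $W_2(f_t,\tilde f_t)\leq e^{-\kappa t}W_2(f_0,\tilde f_0)$.
\end{lem}

\begin{proof}
Apply the same angle $\theta$ to two independent optimal couplings of $f$ and $\tilde f$. Since $\EE[\cos\theta\sin\theta]=0$, we get $W_2(B[f],B[\tilde f])\leq W_2(f,\tilde f)$. The function $h(t)=W_2^2(f_t,\tilde f_t)$ is bounded by Lemma \ref{lem:mom}. As $W_2^2$ is jointly convex, \eqref{eq:duhamel} yields
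\[
h(t)\leq e^{-(D-2A)t}h(0)+2\lambda\int_0^te^{-(D-2A)s}h(t-s)\,ds.
\]
Now apply Gr\"onwall's lemma to $e^{(D-2A)t}h(t)$, and note that $D-2A-2\lambda=2\kappa$.
\end{proof}

\subsection{The random variance}
Given a random variable $S\geq0$ with copies $S_1,S_2$, put
\[
R=\begin{cases}T&\text{with probability }\mu/D,\\ S_1\cos^2\theta+S_2\sin^2\theta&\text{with probability }2\lambda/D,\end{cases}
\qquad \Phi(\Law(S))=\Law(e^{2A\tau}R).
\]
Here $\tau$ is exponential with rate $D$, and $S_1,S_2,\theta,\tau$ and the choice of alternative are independent. Recall that $\EE e^{a\tau}=D/(D-a)$ for $a<D$, and that $\EE e^{a\tau}=\infty$ otherwise.

\begin{lem}\label{lem:S}
The laws $\Phi^n(\delta_T)$ converge in $W_1$ to a fixed point $\Law(S)$ of $\Phi$. We have $\EE S=E$ and $S>0$ a.s., and $S\geq T$ a.s.\ if $A\geq0$. For $q>0$,
\[
\EE S^{-q}<\infty\quad\Longleftrightarrow\quad D+2qA>0.
\]
\end{lem}

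\begin{proof}
Coupling the copies $S_1,S_2$ optimally shows that $\Phi$ is Lipschitz for $W_1$ with constant
\[
\frac{2\lambda}{D}\,\EE e^{2A\tau}=\frac{2\lambda}{2\lambda+2\kappa}<1.
\]
Banach's theorem, on the laws on $[0,\infty)$ with finite mean, gives the limit. Taking means gives $(D-2A)\EE S=2\lambda\EE S+\mu T$, so $\EE S=E$. The identity $\PP(S=0)=\frac{2\lambda}{D}\PP(S=0)^2$ forces $\PP(S=0)=0$. If $A\geq0$, all the iterates are supported in $[T,\infty)$, and the remaining claims follow.

Let $A<0$. Since $\EE S^{-q}=K\,\EE R^{-q}$ with $K=\EE e^{-2qA\tau}$, this moment is infinite when $D+2qA\leq0$. Otherwise $K<\infty$, and we estimate $n_\varepsilon=\EE(S+\varepsilon)^{-q}<\infty$ for $\varepsilon>0$. By the symmetry between $S_1$ and $S_2$, we may take $\theta$ uniform on $[0,\pi/4]$ in the definition of $R$. In the second alternative we then have both $R\geq S_1/2$ and $R\geq S_2\sin^2\theta$. As $e^{2A\tau}\leq1$, it follows that for every $\eta>0$,
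\[
n_\varepsilon\leq K\,\EE(R+\varepsilon)^{-q}
\leq K\big(T^{-q}+\eta^{-q}+2^q\,\PP(S_2\sin^2\theta<\eta)\,n_\varepsilon\big).
\]
Fix $\eta$ so small that the coefficient of $n_\varepsilon$ on the right is at most $1/2$. Then $n_\varepsilon\leq2K(T^{-q}+\eta^{-q})$, and we let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eq}]
For all $v$ and $\theta$, a Gaussian integration gives
\[
\int_\RR\gamma_a(v')\gamma_b(v_*')\,dv_*=\gamma_{a\cos^2\theta+b\sin^2\theta}(v).
\]
Hence $\Gamma$ maps any mixture $\EE\gamma_S$ to $\EE\gamma_R$, and the operator
\[
\KK f=\int_0^\infty De^{-Ds}\,\sigma_s\Gamma[f]\,ds
\]
acts on Gaussian mixtures as $\Phi$ acts on the law of the variance. With $S$ from Lemma \ref{lem:S}, define
\[
f_\infty(v)=\EE\gamma_S(v).
\]
This density has energy $E$ and satisfies $\KK f_\infty=f_\infty$. Splitting the integral in $\KK$ at $s=t$ gives \eqref{eq:duhamel} with $f_t\equiv f_\infty$, so $f_\infty$ is stationary. Convergence and uniqueness follow from Lemma \ref{lem:contr}.

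\smallskip
(i) Every $\gamma_s$ has these properties.

\smallskip
(ii) If $m_r(f_\infty)<\infty$, then \eqref{eq:ode} and \eqref{eq:gain} give $(D-rA-4\lambda c_r)\,m_r(f_\infty)\geq\mu\,m_r(\gamma)>0$, which implies \eqref{eq:r}. Conversely, assume \eqref{eq:r}. By Lemma \ref{lem:S}, the measures $\KK^n\gamma$ converge weakly to $f_\infty$ and have bounded energies. By \eqref{eq:gain}, their moments $x_n=m_r(\KK^n\gamma)$ satisfy
\[
(D-rA)\,x_{n+1}=D\,m_r(\Gamma[\KK^n\gamma])\leq4\lambda c_r\,x_n+C(1+x_n^{1-2/r}).
\]
Thus $(x_n)$ is bounded, and $m_r(f_\infty)\leq\liminf x_n<\infty$.

\smallskip
(iii) On the complex domain $\{\operatorname{Re}z^2>0\}$ we have $|\gamma_s(z)|\leq(\operatorname{Re}z^2)^{-1/2}$ for all $s>0$. Every Gaussian mixture, in particular $f_\infty$ and $\Gamma[f_\infty]$, is therefore analytic on $\RR\setminus\{0\}$. By continuity, \eqref{eq:duhamel} holds at every $v\neq0$:
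\[
f_\infty(v)=e^{-(D+A)t}f_\infty(e^{-At}v)+\int_0^tDe^{-(D+A)s}\,\Gamma[f_\infty](e^{-As}v)\,ds.
\]
Differentiating at $t=0$ gives the stated equation.

\smallskip
(iv) We have $\hat f_\infty(\xi)=\EE e^{-2\pi^2\xi^2S}$. By Tonelli's theorem, $\int|\hat f_\infty||\xi|^p\,d\xi$ is a positive multiple of $\EE S^{-(p+1)/2}$. By Lemma \ref{lem:S} it is finite exactly under \eqref{eq:p}, and for integer $p$ Fourier inversion then gives $f_\infty\in C^p(\RR)$. By monotone convergence, $f_\infty(v)\to\EE(2\pi S)^{-1/2}$ as $v\to0$, which is infinite if \eqref{eq:p} fails for $p=0$. If $E\geq T$, then $S\geq T$, so $|\gamma_S(z)|\leq(2\pi T)^{-1/2}e^{|z|^2/(2T)}$ and $f_\infty$ is entire.

It remains to exclude $f_\infty\in C^p(\RR)$ when \eqref{eq:p} fails, that is, when $A<0$ and $D/|A|\leq p+1$. In that case, for small $h>0$,
\[
\PP(S\leq h^2)\geq\frac\mu D\,\PP(Te^{2A\tau}\leq h^2)=\frac\mu D\Big(\frac h{\sqrt T}\Big)^{D/|A|}\geq c\,h^{p+1}.
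\]
Take an even $k>p$, and let $\psi$ be the $k$th derivative of $\gamma_1$. Then $\psi(0)\neq0$, and $\int\gamma_a\psi=\gamma_{1+a}^{(k)}(0)=\psi(0)(1+a)^{-(k+1)/2}$. Consequently
\[
\Big|\int f_\infty(hv)\psi(v)\,dv\Big|=\frac{|\psi(0)|}{h}\,\EE\Big(1+\frac S{h^2}\Big)^{-(k+1)/2}\geq c\,h^p.
\]
Suppose that $f_\infty\in C^p(\RR)$. It is then bounded, by (i), so its Taylor remainder of order $p$ at $0$ is $o(|v|^p)$ near $0$ and $O(|v|^p)$ on $\RR$. Since $\psi$ is orthogonal to polynomials of degree at most $p$, dominated convergence shows that the left side is $o(h^p)$. This is a contradiction.
\end{proof}

\section{The particle system}\label{sec:ps}

Define the \emph{drift system} $\bY_t$ by the same collisions and replacements as $\bV_t$, but without the factor $\beta_N$, and with $\dot\bY_t=A\bY_t$ between jumps.

\begin{lem}[comparison]\label{lem:comp}
Drive $\bV$ and $\bY$ by the same jump times, labels, angles and samples $w$, independent of $(\bV_0,\bY_0)$. Suppose that $\EE|\bV_0|_N^2=E$ and $\EE|\bY_0|_N^2\leq C$. Then $\EE|\bV_t|_N^2=E$ for all $t\geq0$, and
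\[
\EE|\bV_t-\bY_t|_N^2\leq e^{-2\kappa t}\,\EE|\bV_0-\bY_0|_N^2+\frac CN,\qquad0\leq t\leq1.
\]
\end{lem}

\begin{proof}
Put $u=\EE|\bV_t|_N^2$, $y=\EE|\bY_t|_N^2$ and $z=\EE\langle\bV_t,\bY_t\rangle_N$. These are locally bounded, because the jump rate is constant and $\beta=\beta_N(w)\leq\sqrt2$. Collisions are rotations of $\RR^N$ and do not affect them. Summing over the $N$ possible replacements gives
\begin{align*}
u'&=\mu\,\EE\big[\beta^2((N-1)u+w^2)\big]-\mu Nu,\\
y'&=\mu\big((N-1)y+T\big)-\mu Ny+2Ay=2\kappa(E-y),\\
z'&=\mu\,\EE\big[\beta((N-1)z+w^2)\big]-\mu Nz+Az.
\end{align*}
Since $\beta^2((N-1)E+w^2)=NE$, the solution of the first equation is $u\equiv E$. Thus $u$, $y$ and $|z|\leq\sqrt{uy}$ are at most $C$.

We have $\beta=(1+x)^{-1/2}$ with $x=(w^2-E)/(NE)\geq-1/2$. On this half-line, $|\beta-1|\leq C|x|$ and $|\beta-1+x/2|\leq Cx^2$. Hence
\[
\EE\beta=1+\frac{E-T}{2NE}+O(N^{-2}),\qquad\EE[\beta w^2]=T+O(N^{-1}),
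\]
and so $z'=2\kappa(E-z)+O(N^{-1})$. Therefore $h=u+y-2z$ satisfies $h'=-2\kappa h+O(N^{-1})$.
\end{proof}

To follow the empirical measure of $\bY$, we use a norm on signed measures:
\[
\|\nu\|=\int_\RR|\nu(I_x)|\,dx,\qquad
I_x=\begin{cases}\{v:v|v|>x\},&x>0,\\ \{v:v|v|\leq x\},&x\leq0.\end{cases}
\]
(It ignores mass at $0$, which is harmless.) For a probability measure, $\|f\|=m_2(f)$.

\begin{lem}\label{lem:norm}
Probability measures $f,g$ of finite energy satisfy
\[
W_2^2(f,g)\leq2\|f-g\|,\qquad\|B[f]-B[g]\|\leq\|f-g\|.
\]
\end{lem}

\begin{proof}
On the line, $W_1$ is the $L^1$ distance between distribution functions \cite[Section 2.2]{villani}. Thus $\|f-g\|$ is the minimum of $\EE\big|X|X|-Y|Y|\big|$ over all couplings $(X,Y)$ of $f$ and $g$. The first bound follows from $(x-y)^2\leq2\big|x|x|-y|y|\big|$. For the second, insert two independent minimizing couplings in \eqref{eq:polar}:
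\[
\|B[f]-B[g]\|\leq\EE[\cos^2\theta]\ \EE|X^2+X_*^2-Y^2-Y_*^2|\leq\EE|X^2-Y^2|\leq\|f-g\|.\qedhere
\]
\end{proof}

\begin{lem}[chaos for unit time]\label{lem:unit}
Let $(f_t)$ be a weak solution with $m_r(f_0)<\infty$ for some $r>2$, and let $\bY_0$ have law $f_0^{\otimes N}$. Then $\EE W_2^2(\bar\bY_t,f_t)\leq C\rho_N$ for $0\leq t\leq1$.
\end{lem}

\begin{proof}
The process $\bU_t=e^{-At}\bY_t$ moves only by jumps, and its replacements at time $t$ have law $\sigma_{-t}\gamma$. Let $B_N(\mathbf u)$ be the average, over the pairs $i\neq j$, of the laws of $u_i\cos\theta+u_j\sin\theta$. Define a random signed measure $M_t$ by
\begin{equation}\label{eq:dynkin}
\bar\bU_t=f_0+M_t+\int_0^t\big(2\lambda B_N(\bU_s)+\mu\,\sigma_{-s}\gamma-D\bar\bU_s\big)\,ds.
\end{equation}
By Dynkin's formula, for each Borel set $I$ the process $M_t(I)$ is a centred martingale. It starts from $(\bar\bU_0-f_0)(I)$ and has the same jumps as $\bar\bU_t(I)$.

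Take expectations in \eqref{eq:dynkin} and use \eqref{eq:trunc} with Gr\"onwall's lemma, as in Lemma \ref{lem:mom}. This gives $\EE m_r(\bar\bU_s)\leq C$, and hence $\EE m_r(B_N(\bU_s))\leq C$, for $s\leq1$. Put $\omega(x)=\min\{1,|x|^{-r/2}\}$. By Markov's inequality,
\begin{equation}\label{eq:rate}
\EE\big(2\lambda B_N(\bU_s)+\mu\,\sigma_{-s}\gamma+D\bar\bU_s\big)(I_x)\leq C\omega(x),\qquad s\leq1.
\end{equation}

We bound $M_t(I_x)$ in two ways. First, \eqref{eq:dynkin} and \eqref{eq:rate} give $\EE|M_t(I_x)|\leq C\omega(x)$ directly. Second, a jump of $\bar\bU(I_x)$ has size at most $2/N$, and requires one of the velocities involved to lie in $I_x$ before or after the jump. The mean rate of such events is at most $N$ times the left side of \eqref{eq:rate}. Since $N\bar\bU_0(I_x)$ is binomial,
\[
\EE M_t(I_x)^2=\EE M_0(I_x)^2+\EE\sum_{0<s\leq t}\big(\Delta M_s(I_x)\big)^2\leq\frac{C\omega(x)}N.
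\]
Using the second bound for $|x|\leq N^{2/r}$ and the first for $|x|>N^{2/r}$, we obtain
\begin{equation}\label{eq:M}
\EE\|M_t\|\leq\frac C{\sqrt N}\int_0^{N^{2/r}}\min\{1,x^{-r/4}\}\,dx+C\int_{N^{2/r}}^\infty x^{-r/2}\,dx\leq C\rho_N.
\end{equation}

The measure $B[\bar{\mathbf u}]$ is the same average as $B_N(\mathbf u)$ with the pairs $i=j$ included. Their difference is therefore $1/N$ times a difference of two probability measures of energy $|\mathbf u|_N^2$, and has norm at most $2|\mathbf u|_N^2/N$. Subtract \eqref{eq:weak} from \eqref{eq:dynkin}. By \eqref{eq:M} and Lemma \ref{lem:norm},
\[
\EE\|\bar\bU_t-g_t\|\leq C\rho_N+(2\lambda+D)\int_0^t\EE\|\bar\bU_s-g_s\|\,ds.
\]
The integrand is bounded by the sum of the mean energies, so Gr\"onwall's lemma gives $\EE\|\bar\bU_t-g_t\|\leq C\rho_N$. Finally, $W_2^2(\bar\bY_t,f_t)\leq2e^{2At}\|\bar\bU_t-g_t\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poc}]
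Let $a(t)=(\EE W_2^2(\bar\bV_t,f_t))^{1/2}$, and fix $t\geq0$. Draw $\bX$ with law $f_t^{\otimes N}$, independently of everything else. Let $\bY_0$ be $\bX$ with its coordinates rearranged in the same order as those of $\bV_t$. Monotone matching is optimal on the line, so
\[
|\bV_t-\bY_0|_N=W_2(\bar\bV_t,\bar\bY_0).
\]
Run the drift system from $\bY_0$, using the randomness that drives $\bV$ after time $t$. This randomness is independent of $(\bV_t,\bY_0)$, and the dynamics is symmetric in the labels. Thus $\bar\bY_s$ has the same law as if the system had started from $\bX$. Lemma \ref{lem:unit}, applied to the solution $(f_{t+s})_{s\geq0}$, gives
\[
\EE W_2^2(\bar\bY_s,f_{t+s})\leq C\rho_N,\qquad0\leq s\leq1,
\]
and $C$ does not depend on $t$, by Lemma \ref{lem:mom}. The case $s=0$ shows that $(\EE|\bV_t-\bY_0|_N^2)^{1/2}\leq a(t)+C\sqrt{\rho_N}$. By the triangle inequality and Lemma \ref{lem:comp}, for $0\leq s\leq1$,
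\begin{equation}\label{eq:step}
a(t+s)\leq\big(\EE|\bV_{t+s}-\bY_s|_N^2\big)^{1/2}+C\sqrt{\rho_N}\leq e^{-\kappa s}a(t)+C\sqrt{\rho_N}.
\end{equation}
One step of length $t-\lfloor t\rfloor$, followed by $\lfloor t\rfloor$ unit steps, yields
\[
a(t)\leq e^{-\kappa t}a(0)+\frac{C\sqrt{\rho_N}}{1-e^{-\kappa}}.
\]
An optimal coupling of $f_0^N$ and $f_0^{\otimes N}$, together with Lemma \ref{lem:unit} at time $0$, gives $a(0)\leq W_2(f_0^N,f_0^{\otimes N})+C\sqrt{\rho_N}$. Squaring completes the proof.
\end{proof}

\section*{Conclusion}
The two thresholds in Theorem \ref{thm:eq} are the limits of integrability of the positive and the negative powers of one random variance. In Theorem \ref{thm:poc}, each unit of time adds an error no larger in order than the bound for an independent sample, and the thermostat damps the earlier errors geometrically. We have not treated the system with exact conservation of energy, for which \cite{ct} leaves propagation of chaos open.

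\section{Appendix}

\subsection{Stationary solutions of infinite energy}
Let $E=T$ and $2\lambda>\mu>0$. Since $c_0=1$ and $c_2=1/2$, there is $\alpha\in(0,2)$ with $4\lambda c_\alpha=D$. Consider the map
\[
\Law(Z)\mapsto\Law\big(\chi\,(|\cos\theta|^\alpha Z_1+|\sin\theta|^\alpha Z_2)\big),
\]
where $Z_1,Z_2$ are copies of $Z$, the variable $\chi$ is Bernoulli with mean $2\lambda/D$, and all are independent. It preserves the class of laws on $[0,\infty)$ with mean $1$ and finite variance. On that class it contracts $W_2^2$ by the factor $4\lambda c_{2\alpha}/D<1$, because the cross term vanishes. Let $Z$ have the fixed law, let $w$ have law $\gamma$, and let $\zeta$ be symmetric $\alpha$-stable, all independent. By stability, $f=\Law(w+Z^{1/\alpha}\zeta)$ satisfies $\Gamma[f]=f$. As $A=0$, it is a stationary solution, and its energy is infinite.

\subsection{The case without thermostat}
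Let $\mu=0$ and $\lambda>0$. Every $\gamma_s$ is then stationary, so Theorem \ref{thm:eq} fails. We show that Theorem \ref{thm:poc} holds with $\rho_N\log^2N$ in place of $\rho_N$, which still implies the bound stated in \cite{ct}. As in \cite{cortez}, we use Hauray's coupling \cite{hauray} for times beyond order $\log N$.

Both systems of Section \ref{sec:ps} are now Kac's system. Collisions are isometries, so the inequality of Lemma \ref{lem:comp} holds without error term, whatever the initial energy. We may therefore assume that $f_0^N=f_0^{\otimes N}$. The proof of \eqref{eq:step} applies with $\kappa=0$, and gives
\begin{equation}\label{eq:lin}
a(t)\leq C(1+t)\sqrt{\rho_N}.
\end{equation}

Let $\tilde\bV_0$ be obtained by running the system from $\bV_0$ for a time $s$ with independent randomness, so that $|\tilde\bV_0|_N=|\bV_0|_N$. Evolve $\bV$ and $\tilde\bV$ together, realizing each collision as $(v,v_*)\mapsto(v^2+v_*^2)^{1/2}(\cos\theta,\sin\theta)$ with a common $\theta$. The differences $d_i=(V^i)^2-(\tilde V^i)^2$ sum to zero. A collision of $i$ and $j$ changes $\sum_kd_k^2$ on average by $\frac32d_id_j-\frac14(d_i^2+d_j^2)$, and $\sum_{i\neq j}d_id_j\leq0$. Hence, conditionally on the initial data,
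\[
\EE|\mathbf d_t|_N^2\leq e^{-\lambda t/2}|\mathbf d_0|_N^2\leq4Ne^{-\lambda t/2}|\bV_0|_N^4.
\]
With probability $1-e^{-2\lambda t}$, independently of the initial data, particle $i$ has collided by time $t$. In that case $V_t^i$ and $\tilde V_t^i$ have the same sign, so $(V_t^i-\tilde V_t^i)^2\leq|d_i|$. It follows that
\begin{equation}\label{eq:mix}
W_2^2(f_t^N,f_{t+s}^N)\leq\EE|\bV_t-\tilde\bV_t|_N^2\leq C\sqrt N\,e^{-\lambda t/4},\qquad s,t\geq0.
\end{equation}
Using \eqref{eq:lin} and \eqref{eq:mix} with $\lceil2e^{\lambda t/4}\rceil$ particles gives $W_2(f_t,f_{t+s})\leq Ce^{-ct}$ for $s\leq1$, and then for all $s$ by summation. For arbitrary $N$, this and \eqref{eq:mix} give $a(t+s)\leq a(t)+CN^{1/4}e^{-ct}$ for all $s\geq0$. Take $t$ to be a large multiple of $\log N$, and use \eqref{eq:lin} up to that time. We conclude that $\sup_ta(t)\leq C\sqrt{\rho_N}\log N$.

\end{document}
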